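\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\grass}{G}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ceff}{\overline{\operatorname{Eff}}}

\begin{document}

\title[Multiplicity bounds and effective cycles]{Multiplicity bounds and effective cycles on blow-ups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14C25, 14M15. Secondary: 14C17, 14J45}
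\keywords{Pseudoeffective cones, Schubert varieties, multiplicities, del Pezzo manifolds}

\begin{abstract}
We give a short proof of Kopper's theorem on the pseudoeffective cones of a Grassmannian blown up at two points. The proof needs no classification of the orbits of a group fixing both points, and it shows that Schubert varieties and exceptional classes already span. We also give a short proof of his theorem on curves on blow-ups of del Pezzo manifolds, without assuming the SHGH conjecture.
\end{abstract}

\maketitle

\section{Introduction}
Pseudoeffective cones of cycles of intermediate dimension are known for few varieties. Coskun-Lesieutre-Ottem \cite{clo} computed them for many point blow-ups of projective space, and Kopper \cite{kopper} took up the same problem for Grassmannians. Our purpose is to derive Kopper's principal results from simple bounds on multiplicities.

Let $V$ be a vector space of dimension $n$ over an algebraically closed field of any characteristic, and let $X=\grass(k,n)$ parameterize its $k$-dimensional subspaces. For a finite set $\Gamma\subset X$, write $X_\Gamma$ for the blow-up at $\Gamma$ and $\ceff_m(X_\Gamma)$ for the closure of the cone of numerical classes of effective $m$-cycles. This cone is a single ray when $m=0$ or $m=\dim X$, so we assume $0<m<\dim X$.

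\begin{definition}[\cite{kopper}]
The cone $\ceff_m(X_\Gamma)$ is \emph{S-generated} if strict transforms of Schubert varieties, together with linear subspaces of the exceptional divisors, span it. A cone is \emph{finitely generated} if it is rational polyhedral.
\end{definition}

The main theorem we reprove is \cite[Theorem 3.8]{kopper}. It says that for two general points and every $m$, the cone $\ceff_m(X_\Gamma)$ is finitely generated, and that its non-exceptional generators are strict transforms of Schubert varieties and of their intersections, for flags adapted to the two points. The original proof classifies, by incidence matrices and normal forms, the orbits of a solvable group fixing both points, first for $n=2k$ and then for $n>2k$. It turns out to be easier to prove a stronger statement, in which the intersections are absent and the points are arbitrary.

\begin{thm*}[\ref{thm:main}]
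Let $\Gamma$ consist of any two distinct points of $\grass(k,n)$. Then every cone $\ceff_m(X_\Gamma)$ is S-generated and finitely generated. The Schubert varieties of two flags, one adapted to each point, suffice.
\end{thm*}

The idea is to work in the affine charts of $X$. In projective space, a variety whose multiplicities at two points add up to more than its degree contains the line joining them, with multiplicity at least the excess. As the chart varies, the line joining our two points sweeps out a dense subset of a Schubert variety. Multiplicity along a Schubert variety survives the usual degeneration of a cycle to a sum of Schubert varieties, and this gives the inequality we need.

Theorem \ref{thm:main} contains the description of effective divisors in \cite[Theorem 4.2]{kopper}, and the two-point cases computed by Massarenti-Rischter \cite{mr} using spherical varieties (Corollary \ref{cor:divisors}). The remaining theorem announced in the introduction of \cite{kopper} is the following, which is stated there under the SHGH conjecture \cite[Theorem 6.5]{kopper}.

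\begin{cor*}[\ref{cor:fano}]
In characteristic zero, let $Z$ be a Fano manifold of dimension $n\geq3$ with $-K_Z=(n-1)H$, and let $d=H^n$. The closed cone of curves of the blow-up of $Z$ at $d+1$ very general points is not finitely generated.
\end{cor*}

Our proof uses neither the conjecture nor a case-by-case analysis of $Z$. Laface-Ugaglia \cite{lu} recently obtained the unconditional statement for $\P^3$ and $(\P^1)^3$ from irrational Seshadri constants. They also proved non-polyhedrality for $2^nd+1$ points on any smooth $n$-fold of degree $d\geq2$, using OpenAI's theorem on maximal multipoint Seshadri constants. We need only an older inequality of Ein-Lazarsfeld \cite{el}.

Several ingredients are borrowed. Degeneration to cycles fixed by a solvable group is due to Hirschowitz \cite{hirschowitz} (see also \cite{fmss}), and is the starting point of \cite{kopper} as well. The inequality for a line in projective space is \cite[Lemma 2.8]{clo}; we include a proof. Lemma \ref{lemma:borel} extends Coskun's bound on the multiplicities of a variety representing a Schubert class \cite[Lemma 4.1]{coskun}. The sources of the last section are indicated there.

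\subsection*{Structure of this paper}
Section \ref{sec:prelim} contains notation and two known lemmas on multiplicities. In Section \ref{sec:groups} we bound multiplicities and degrees in terms of the class of a cycle. The main theorem is proved in Section \ref{sec:sgen}. Section \ref{sec:fano} deals with Fano manifolds and can be read independently.

\section{Preliminaries}\label{sec:prelim}
Subvarieties are closed and irreducible. We identify points of $X$ with subspaces of $V$.

\subsection*{Schubert varieties and charts}
Let $F_\bullet$ be a complete flag in $V$. Its stabilizer $B\subset\gl(V)$ is connected and solvable and has finitely many orbits on $X$. Their closures are the Schubert varieties
\[
\Sigma_\lambda(F_\bullet)=\{W:\dim (W\cap F_{n-k+i-\lambda_i})\geq i \text{ for } 1\leq i\leq k\},
\]
where $n-k\geq\lambda_1\geq\dots\geq\lambda_k\geq0$. The classes $\sigma_\lambda$ of those of dimension $m$ form a basis of the numerical group $N_m(X)$, on which $\gl(V)$ acts trivially. Sums over $\lambda$ will run over this basis.

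If $V=W\oplus C$, then sending a linear map to its graph identifies $\Hom(W,C)$ with an open subset of $X$. We call it a \emph{chart centered at $W$}.

\subsection*{Multiplicities}
We set $\mult_zY=0$ if $z\notin Y$, and extend $\mult_z$ linearly to cycles. In projective space, $\mult_zY$ is the local intersection number of $Y$ with a general linear space of complementary dimension through $z$ \cite[Corollary 12.4]{fulton}. The multiplicity of an affine cone at its vertex is the degree of its base.

Let $E_i\subset X_\Gamma$ be the exceptional divisor over $p_i\in\Gamma$, and let $E_{i,[m]}$ be the class of an $m$-plane in it. An $m$-dimensional subvariety of $X_\Gamma$ either lies in some $E_i$, and has class a positive multiple of $E_{i,[m]}$, or is the strict transform $\widetilde Y$ of a subvariety $Y\subset X$. In the second case, omitting pullbacks from the notation, we have \cite[Corollary 6.7.1]{fulton}
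\begin{equation}\label{eq:class}
[\widetilde Y]=[Y]-\sum_i(\mult_{p_i}Y)\,E_{i,[m]}.
\end{equation}

Let $T$ be a smooth connected curve. By a \emph{family} over $T$ we mean the fiber cycles $Y_t$ of an $(m+1)$-dimensional subvariety of $X\times T$ dominating $T$. They all have the same numerical class. We recall the standard semicontinuity property.

\begin{lemma}[{cf.\ \cite[Lemma 2.2]{clo}}]\label{lemma:semi}
Let $Y_t$ be a family, $t\mapsto z_t$ a morphism $T\to X$, and $0\in T$. Then $\mult_{z_0}Y_0\geq\mult_{z_t}Y_t$ for general $t$.
\end{lemma}
\begin{proof}
Blow up $X\times T$ along the graph of $z_t$, with exceptional divisor $E$. The degree of $(-1)^{m-1}E^m$ on the fibers of the strict transform of the family is constant. For general $t$ it is $\mult_{z_t}Y_t$. For $t=0$ it is $\mult_{z_0}Y_0$ minus the degree of the part of the fiber that lies in $E$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma 2.8]{clo}}]\label{lemma:line}
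Let $Y\subsetneq\P^N$ be a subvariety of dimension $m$, let $p\neq q$ be points of $\P^N$, and let $z$ lie on the line $\overline{pq}$. Then
\[
\mult_pY+\mult_qY\leq\deg Y+\mult_zY.
\]
\end{lemma}
\begin{proof}
Consider first an effective divisor $Y$. Take $p=(1:0:\dots:0)$ and $q=(0:1:0:\dots:0)$. Among the monomials $x_0^ax_1^bM(x_2,\dots,x_N)$ in the equation of $Y$, choose one with $c=\deg M$ minimal. Then
\[
\mult_pY\leq b+c,\qquad \mult_qY\leq a+c,\qquad \mult_zY\geq c,\qquad \deg Y=a+b+c,
\]
and the inequality follows.

In higher codimension, push $Y$ forward by a general linear projection to $\P^{m+1}$. This gives an effective divisor of the same degree and keeps $p$ and $q$ distinct. It also preserves the multiplicity at each $w\in\{p,q,z\}$. Indeed, the center has codimension $m+2$, so it misses the join of $w$ and $Y$, and no point of $Y\setminus\{w\}$ has the same image as $w$. A general line through that image pulls back to a general codimension-$m$ linear space through $w$, and the two local intersection numbers agree by the projection formula.
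\end{proof}

\section{Group actions and multiplicities}\label{sec:groups}
Fix a complete flag $F_\bullet$ with stabilizer $B$. For an $m$-cycle $Y$ on $X$ of class $\sum a_\lambda\sigma_\lambda$, put
\[
Y^\flat=\sum a_\lambda\Sigma_\lambda(F_\bullet).
\]
This cycle depends only on the class of $Y$, and does so linearly.

\begin{lemma}\label{lemma:borel}
Let $Y\subset X$ be an $m$-dimensional subvariety. Then $Y^\flat$ is effective. If $Y$ has multiplicity at least $\mu$ at every point of a $B$-stable set $\Omega\subset X$, then so does $Y^\flat$.
\end{lemma}
\begin{proof}
By Borel's fixed point theorem, the closure of the $B$-orbit of $Y$ in the Hilbert scheme contains a fixed point. Approaching this point along a curve gives a family whose general member is a $B$-translate of $Y$ and whose special member $Y_0$ is $B$-invariant. Since $B$ is connected, the components of $Y_0$ are $B$-stable, so they are Schubert varieties for $F_\bullet$. As $[Y_0]=[Y]$, we get $Y_0=Y^\flat$. Every $B$-translate of $Y$ has multiplicity at least $\mu$ at each point of $\Omega$, and Lemma \ref{lemma:semi} passes this bound to $Y_0$.
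\end{proof}

The point $p=F_k$ is fixed by $B$. Taking $\Omega=\{p\}$ and summing over components, we obtain
\begin{equation}\label{eq:onepoint}
\mult_pY\leq\mult_pY^\flat\qquad\text{for every effective $m$-cycle }Y.
\end{equation}
The same number bounds the degree of $Y$ in a chart.

\begin{lemma}\label{lemma:degree}
Let $A=\Hom(F_k,C)$ be a chart centered at $p=F_k$, and let $Y\subset X$ be an $m$-dimensional subvariety meeting $A$. Let $\overline Y$ be the closure of $Y\cap A$ in the projective space $\P(\A^1\times A)$. Then $\deg\overline Y\leq\mult_pY^\flat$.
\end{lemma}
\begin{proof}
Let $g_t\in\gl(V)$ act as $1$ on $F_k$ and as $t\neq0$ on $C$. It acts on $A$ as multiplication by $t$. The affine cone over $\overline Y$ lies in $\A^1\times A$, and its fiber over $t\neq0$ is $t\cdot(Y\cap A)$. Its closure in $\A^1\times X$ is therefore a family with $Y_t=g_tY$ for $t\neq0$. In particular $Y_0^\flat=Y^\flat$. Inside $A$, the cycle $Y_0$ is the cone over the intersection cycle of $\overline Y$ with the hyperplane at infinity. Hence $\mult_pY_0=\deg\overline Y$. Now apply \eqref{eq:onepoint} to $Y_0$.
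\end{proof}

\section{S-generation for two points}\label{sec:sgen}
Let $\Gamma=\{p_1,p_2\}$ correspond to distinct subspaces $W_1,W_2$, and put $I=W_1\cap W_2$. Choose any complete flags $F_\bullet$ and $G_\bullet$ refining, respectively,
\[
I\subset W_1\subset W_1+W_2\qquad\text{and}\qquad I\subset W_2\subset W_1+W_2.
\]
There is a basis adapted to $F_\bullet$ that contains a basis of $W_2$, and a basis adapted to $G_\bullet$ that contains a basis of $W_1$. The element $\gamma\in\gl(V)$ taking the first to the second carries $F_\bullet$ to $G_\bullet$ and exchanges $p_1$ and $p_2$. We continue to form $Y^\flat$ using $F_\bullet$.

\begin{prop}\label{prop:ineq}
Let $Y\subset X$ be an $m$-dimensional subvariety. Put $b_i=\mult_{p_i}Y$ and $D_i=\mult_{p_i}Y^\flat$. Then
\[
b_1,\,b_2,\,D_2\leq D_1\qquad\text{and}\qquad b_1+b_2\leq D_1+D_2.
\]
\end{prop}
\begin{proof}
The first three bounds are \eqref{eq:onepoint} for the cycles $Y$, $\gamma Y$ and $\gamma Y^\flat$, which all have the same class. For the last one we may assume that $Y$ meets $\Gamma$. Consider the smaller Grassmannian
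\[
\Omega=\{W\in X: I\subset W\subset W_1+W_2\}.
\]
It is $B$-stable and contains $p_2$.

We claim that a general $z\in\Omega$ is collinear with $p_1$ and $p_2$ in some chart centered at $p_1$. Fix a scalar $\tau\neq0,1$. Modulo $I$, the subspace $z$ is the graph of an isomorphism $W_1/I\to W_2/I$. We can therefore choose $f_1,\dots,f_s\in W_1$ and $g_1,\dots,g_s\in W_2$, giving bases modulo $I$, such that
\[
z=I+\langle(1-\tau)f_j+\tau g_j:1\leq j\leq s\rangle.
\]
The vectors $g_j-f_j$ are independent modulo $W_1$, so they lie in a complement $C$ of $W_1$. Define $\varphi\in\Hom(W_1,C)$ by $\varphi(I)=0$ and $\varphi(f_j)=g_j-f_j$. Then $p_1$, $p_2$, $z$ are the graphs of $0$, $\varphi$, $\tau\varphi$, which proves the claim.

In this chart, Lemmas \ref{lemma:line} and \ref{lemma:degree} give
\[
\mult_zY\geq b_1+b_2-\deg\overline Y\geq b_1+b_2-D_1.
\]
The right side does not depend on the chart. By Lemma \ref{lemma:semi} for the constant family, it bounds $\mult_zY$ from below at every $z\in\Omega$. By Lemma \ref{lemma:borel}, the same bound holds for $Y^\flat$. At $z=p_2$ this reads $D_2\geq b_1+b_2-D_1$.
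\end{proof}

\begin{thm}\label{thm:main}
The cone $\ceff_m(X_\Gamma)$ is spanned by $E_{1,[m]}$, $E_{2,[m]}$ and the strict transforms of the $m$-dimensional Schubert varieties $\Sigma_\lambda(F_\bullet)$ and $\Sigma_\lambda(G_\bullet)$. In particular, it is S-generated and finitely generated.
\end{thm}
\begin{proof}
These finitely many effective classes span a closed cone. It suffices to show that this cone contains $[\widetilde Y]$ for each $m$-dimensional subvariety $Y\subset X$. It contains the classes of the strict transforms of the effective cycles $Y^\flat$ and $\gamma Y^\flat$. In the notation of Proposition \ref{prop:ineq}, these are
\[
\alpha=[Y]-D_1E_{1,[m]}-D_2E_{2,[m]},\qquad \beta=[Y]-D_2E_{1,[m]}-D_1E_{2,[m]}.
\]
Put $c_1=\max(b_1,D_2)$ and $c_2=D_1+D_2-c_1$. The proposition gives $D_2\leq c_1\leq D_1$ and $c_2\geq b_2$. Write $c_1=tD_1+(1-t)D_2$ with $0\leq t\leq1$. By \eqref{eq:class},
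\[
[\widetilde Y]=t\alpha+(1-t)\beta+(c_1-b_1)E_{1,[m]}+(c_2-b_2)E_{2,[m]},
\]
and all four coefficients are nonnegative.
\end{proof}

To recover \cite[Theorem 3.8]{kopper} as formulated there, assume by duality that $n\geq2k$, and take general points with given bases $f_1,\dots,f_k$ and $g_1,\dots,g_k$. Our flags may then be defined by ordered bases beginning with $f_1,\dots,f_k,g_1,\dots,g_k$ and with $g_1,\dots,g_k,f_1,\dots,f_k$. Blowing down $E_2$ gives the one-point statement \cite[Corollary 3.2]{kopper}.

\begin{cor}\label{cor:divisors}
Let $n\geq2k$, let $\Gamma$ be two general points, and put $H=\sigma_1$ and $e=\min(k,n-2k)$. The pseudoeffective cone of divisors of $X_\Gamma$ is spanned by
\[
E_1,\qquad E_2,\qquad H-kE_1-eE_2,\qquad H-eE_1-kE_2.
\]
\end{cor}
\begin{proof}
The divisor $\Sigma_1(F_\bullet)$ is defined by the determinant of $W\to V/F_{n-k}$. Its multiplicity at $W$ is the corank $\dim(W\cap F_{n-k})$ of this map. This is $k$ for $W_1$ and $e$ for $W_2$.
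\end{proof}

For $n=2k$, the classes $H-jE_1-(k-j)E_2$ of \cite[Theorem 4.2]{kopper} are convex combinations of the last two generators.

\begin{example}
Take two general points of $\grass(2,5)$ and $m=3$. Then $\Sigma_3(F_\bullet)$ is a $\P^3$ through $p_1$, and $\Sigma_{2,1}(F_\bullet)$ is a quadric cone with vertex $p_1$. Neither contains $p_2$. So $\ceff_3(X_\Gamma)$ is spanned by $E_{i,[3]}$, $\sigma_3-E_{i,[3]}$ and $\sigma_{2,1}-2E_{i,[3]}$ for $i=1,2$, in agreement with \cite[\S5]{kopper}.
\end{example}

\section{Curves on blow-ups of Fano manifolds}\label{sec:fano}
The ground field now has characteristic zero, and is uncountable so that very general points exist. We use the following inequality of Ein-Lazarsfeld \cite{el} (see also \cite[\S5.2]{lazarsfeld}). If $x$ is a very general point of a smooth projective surface, then every irreducible curve $C$ through $x$ satisfies
\begin{equation}\label{eq:el}
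C^2\geq b(b-1),\qquad b=\mult_xC.
\end{equation}
It comes from differentiating a family of such curves as the point moves.

Combining \eqref{eq:el} with the Hodge index theorem is also the method of \cite{el}. Sorting curves according to whether they lie on a surface through the points follows \cite{clo} and \cite{kopper}. The use of a curve with non-torsion normal bundle is classical; compare \cite{lo} for $\P^3$ blown up at eight points.

\begin{thm}\label{thm:curves}
Let $Z$ be a smooth projective variety of dimension $n\geq3$ with $H^1(Z,\cO_Z)=0$, let $H$ be an ample divisor, and put $d=H^n$. Suppose that there are $H_1,\dots,H_{n-1}\in|H|$ such that each scheme $H_1\cap\dots\cap H_i$ is smooth of codimension $i$, and the curve $R=H_1\cap\dots\cap H_{n-1}$ has positive genus. Let $Z_r$ be the blow-up of $Z$ at $r\geq d+1$ very general points. Then $\ceff_1(Z_r)$ is not polyhedral.
\end{thm}
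\begin{proof}
Polyhedrality of $\ceff_1$ is preserved by blowing down, so we may take $r=d+1$. Put $N=H-E_1-\dots-E_d$ and $E=E_{d+1}$. We will show that
\begin{equation}\label{eq:nef}
N\quad\text{and}\quad j^2N+H-jE\quad(j=1,2,\dots)\quad\text{are nef.}
\end{equation}
Granting this, suppose that $\ceff_1(Z_r)$ has finitely many generators. If a generator $\alpha$ has $N\cdot\alpha=0$, then letting $j\to\infty$ gives $E\cdot\alpha\leq0$. The other generators have $N\cdot\alpha>0$. Hence $N-\varepsilon E$ is nef for small $\varepsilon>0$. This is impossible, since $(N-\varepsilon E)^n=-\varepsilon^n<0$.

A line bundle that is nef on one member of a proper family is nef on a very general member \cite[Proposition 1.4.14]{lazarsfeld}. It is therefore enough to prove \eqref{eq:nef} for one configuration of points. Let $S=H_1\cap\dots\cap H_{n-2}$. By the Lefschetz theorem, $S$ and $R$ are connected and $H^1(S,\cO_S)=0$. Since $R$ has positive genus, we can choose distinct $p_1,\dots,p_d\in R$ such that $\cO_R(H-\sum p_i)$ is not torsion. Let $S'$ be the blow-up of $S$ at these points and $R'$ the strict transform of $R$. Then $R'^2=0$, so $R'$ is nef, and $\cO_{R'}(R')$ is not torsion. Finally, let $p_{d+1}\in S\setminus R$ be the image of a very general point of $S'$.

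The classes in \eqref{eq:nef} are nonnegative on curves in the exceptional divisors. For an irreducible curve $C\subset Z$, put
\[
a=H\cdot C,\qquad u=a-\sum_{i\leq d}\mult_{p_i}C,\qquad b=\mult_{p_{d+1}}C.
\]
We need $u\geq0$ and $j^2u+a-jb\geq0$. Both follow from
\begin{equation}\label{eq:disc}
u\geq0\qquad\text{and}\qquad b^2\leq4au.
\end{equation}
If $C\not\subset S$, then one of $H_1,\dots,H_{n-2}$ meets $C$ properly. It contains all $d+1$ points, so $a\geq u\geq b$, and \eqref{eq:disc} holds.

If $C\subset S$, let $C'\subset S'$ be its strict transform. Then $u=R'\cdot C'\geq0$, so we may assume $b\geq1$. Thus $C'\neq R'$, and $C'^2\geq b(b-1)\geq0$ by \eqref{eq:el}. Suppose that $u=0$. Then $C'$ is disjoint from $R'$, and is numerically proportional to it by the Hodge index theorem. Since $H^1(S',\cO_{S'})=0$, some positive multiples of $C'$ and $R'$ are linearly equivalent. This makes $\cO_{R'}(R')$ torsion, a contradiction. Hence $u\geq1$, which proves \eqref{eq:disc} when $b=1$.

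For $b\geq2$, consider $L=aR'+uH$ on $S'$. We have $L\cdot C'=2au$ and $L^2=(2au+u^2)d\geq2au$. The Hodge index theorem gives $C'^2\leq2au$, and so $b^2\leq2b(b-1)\leq4au$.
\end{proof}

\begin{cor}\label{cor:fano}
Let $Z$ be a Fano manifold of dimension $n\geq3$ with $-K_Z=(n-1)H$, and let $d=H^n$. Then $\ceff_1(Z_r)$ is not finitely generated for $r\geq d+1$.
\end{cor}
\begin{proof}
Kodaira vanishing gives $H^1(Z,\cO_Z)=0$. The system $|H|$ is base point free if $d\geq2$, and its base scheme is one reduced point if $d=1$ (see \cite{fujita} or \cite[\S3.2]{ip}). By Bertini's theorem, $n-1$ general members have smooth successive intersections. The resulting curve has genus one by adjunction, so Theorem \ref{thm:curves} applies.
\end{proof}

\begin{example}
Let $Z=\grass(k,n)$ with $k,n-k\geq2$, and let $d$ be its Pl\"ucker degree. By adjunction, a general curve section has $2g-2=\bigl((k-1)(n-k-1)-2\bigr)d$. Thus $g\geq1$ unless $Z=\grass(2,4)$. Apart from this case, $\ceff_1(Z_r)$ is not finitely generated for $r>d$. For $r\leq d$ it is S-generated \cite[Corollary 4.10]{kopper}, so finite generation and S-generation fail at the same number of points.
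\end{example}

\end{document}
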